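\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{property}[definition]{Property}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\renewcommand{\paragraph}[1]{\bigskip\noindent\textbf{#1}\;}

\newcommand{\Games}{\mathbf{Games}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\MRel}{\mathbf{MRel}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\To}{\Longrightarrow}
\newcommand{\intp}[1]{\llbracket #1\rrbracket}

\title{Convergent Presentations of\\First-Order Causality and of Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mimram gave a finite presentation of the monoidal category of strategies
describing the dependencies between first-order quantifiers. He asked whether
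this category, or even the simpler theory of bicommutative bialgebras, can be
presented by a strongly normalizing rewriting system. We answer both questions
positively, with systems that are finite, terminating and confluent. The system
for strategies has 200 rules, on the thirteen original generators and four
derived ones. The system for bialgebras has 88 rules, on the five usual
generators and three derived ones. Both come from one construction, which also
covers strategies with multiplicities. Every left-hand side has at most three
nodes, and rewriting is performed modulo the laws of monoidal categories only.
\end{abstract}

In a first-order proof, the witness chosen for one quantifier may depend on the
variables introduced by others. Mimram~\cite{mimram} organized these
dependencies into a monoidal category $\Games$, whose objects are sequences of
Opponent and Proponent moves and whose morphisms are acyclic strategies. His main
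theorem states that $\Games$ is presented by a finite equational theory
$\mathfrak G$, that of a qualitative bicommutative bialgebra with a left dual. It
extends the presentation of the category $\MRel$ of matrices over $\N$ by the
theory $\mathfrak B$ of bicommutative bialgebras, and that of the category $\Rel$
of finite relations by the theory $\mathfrak R$ of qualitative ones.

\paragraph{From equations to rules.}
A presentation does not say in which direction, or in which order, its equations
should be used. A \emph{convergent} presentation does: its rules can be applied
anywhere and in any order, and they always lead to the same normal form. The
conclusion of~\cite{mimram} raises the problem of finding strongly normalizing
presentations for bialgebras and for $\Games$. We know of no earlier solution to
either problem.

We solve them together. Let $K$ be the Boolean semiring $\B$ or the semiring
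$\N$, and let $\Games_K$ be the category of strategies with coefficients in $K$.
We construct finite convergent presentations of the following sizes
(Theorems~\ref{thm:games} and~\ref{thm:bialg}).
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
category & generators & rules\\
\hline
$\Games=\Games_\B$ & 17 & 200\\
$\Games_\N$ & 21 & 258\\
$\Rel$ (qualitative bicommutative bialgebras) & 6 & 67\\
$\MRel$ (bicommutative bialgebras) & 8 & 88\\
\hline
\end{tabular}
\end{center}
The generators are those of~\cite{mimram}, together with a few of their
composites. The proof does not use the presentation theorems recalled above.

\paragraph{Recognizing canonical forms.}
With finitely many rules, a diagram which is not canonical has to show a defect
of bounded size. We give a rank to each port of each generator, and call a
diagram canonical when the rank does not decrease along any wire. For Boolean
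matrices, the canonical diagrams are grids with one row for each input and one
column for each output.

Two difficulties arise beyond this case. First, a strategy has dependencies
between moves on the same side, so that wires have to turn around. Second, an
integer coefficient cannot be stored in a grid cell of bounded size. We treat
both in the same way, by making wires turn and double as close as possible to
their origin. In particular, coefficients are written in binary, with one row for
each power of two. Termination is then proved by counting configurations of
paths. Confluence follows from the uniqueness of canonical forms. We therefore
never enumerate critical pairs, of which a finite system of this kind may have
infinitely many~\cite{lafont,mimram3}.

\paragraph{Earlier work.}
The closest result is Lafont's system for matrices over
$\mathbb Z/2\mathbb Z$~\cite{lafont}, whose termination was proved by
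Guiraud~\cite{guiraud}. It has six generators, one of them derived, and 67 rules.
Our system for $\Rel$ should be regarded as its Boolean variant. The generator
$\kappa$ and the shape of the canonical forms for $0/1$ matrices come from
Lafont. The walks of Section~\ref{sec:term} rest on Guiraud's idea of giving the
crossing the same interpretation as $\kappa$. The new part is the treatment of
duality and of unbounded coefficients.

Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi~\cite{bgksz} used a
lexicographic count of paths to prove termination for \emph{non-commutative}
bialgebras, modulo the laws of symmetric monoidal categories. Rules which slide
crossings along cups and caps occur in rewriting for Brauer categories, see for
instance~\cite{bs}; wires are neither copied nor merged there. We refer
to~\cite{burroni,book} for polygraphs, and to~\cite[Appendix~C.4]{book} for
presentations of categories of matrices.

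Section~\ref{sec:strat} introduces strategies and their generators, and
Section~\ref{sec:can} describes the canonical forms. The rules are given in
Section~\ref{sec:rules}. We prove that they terminate in Section~\ref{sec:term}
and deduce the main theorems in Section~\ref{sec:main}.

\section{Strategies and diagrams}
\label{sec:strat}

\paragraph{Rewriting in monoidal categories.}
A \emph{diagram} is a morphism of the free strict monoidal category on a
signature. By~\cite{js}, diagrams are the same as progressive plane string
diagrams up to deformation. We draw them from top to bottom, and write $f;g$ for
$g\circ f$ and $1$ for the identity on one wire. A \emph{node} is an occurrence
of a generator. Its \emph{ports} are its inputs and its outputs, each numbered
from left to right.

A \emph{rule} $l\To r$ is a pair of parallel diagrams. It rewrites every diagram
\[
C[l]=h;(\mathrm{id}_A\ox l\ox\mathrm{id}_B);k
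\]
into $C[r]$. A \emph{convergent presentation} of a strict monoidal category
$\mathcal M$ consists of a signature and a terminating and confluent set of
rules, such that $\mathcal M$ is isomorphic to the category of diagrams modulo
the rules.

\paragraph{Strategies.}
Throughout, $K$ is $\B$ or $\N$. A \emph{game} is a word on the two
\emph{colours} $O$ and $P$, and its \emph{moves} are its positions. Given games
$A$ and $B$, the \emph{emitters} are the $P$-moves of $A$ and the $O$-moves of
$B$. The other moves are the \emph{receivers}.

\begin{definition}
A \emph{strategy} $\sigma:A\to B$ gives a coefficient $\sigma(x,y)\in K$ to each
emitter $x$ and receiver $y$. When it is nonzero, we call $x\to y$ a
\emph{dependency}. The dependencies, together with the left-to-right orders of
$A$ and of $B$, are required to form an acyclic graph.
\end{definition}

\begin{lemma}
\label{lem:time}
Given strategies $A_0\to A_1\to\cdots\to A_n$, one can give rational dates to all
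the moves so that dates increase strictly along each word and each dependency.
\end{lemma}
\begin{proof}
Date $A_0$ increasingly, and suppose that $A_{i-1}$ is dated. By acyclicity, some
total order on the moves of $A_{i-1}$ and $A_i$ extends the two words and the
dependencies of the $i$-th strategy. Since $\mathbb Q$ is dense and unbounded,
the moves of $A_i$ can be dated in accordance with this order.
\end{proof}

The composite of $\sigma:A\to B$ and $\tau:B\to C$ is defined as follows. Its
coefficient at $(x,y)$ is the sum, over the chains of dependencies from $x$ to
$y$ with intermediate moves in $B$, of the products of their coefficients. By
Lemma~\ref{lem:time}, the sum is finite and defines a strategy. Both bracketings
of a triple composite sum over the same chains. The identity links the two copies
of each move with coefficient $1$, and the tensor product is juxtaposition. We
obtain a strict monoidal category $\Games_K$.

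The category $\Games_\B$ is the category $\Games$ of~\cite{mimram} with its
``before'' tensor, finite filiform games being written as words. Between powers
of $P$, every matrix is a strategy. The full subcategory on these objects is
therefore $\Rel$ when $K=\B$ and $\MRel$ when $K=\N$.

The \emph{mirror image} of a strategy is obtained by exchanging domain with
codomain and $O$ with $P$. This operation preserves emitters and the order of
moves.

\paragraph{Generators.}
The table below defines our generators as strategies, with $X\in\{O,P\}$. Inputs
are named $1,2$ and outputs $1',2'$. The dependencies of a generator are called
\emph{links}, and their direction is determined by the colours. Their coefficient
is $1$, except for the underlined ones, where it is $2$. Each port is also given
a \emph{rank}.
\[
\begin{array}{|l|l|l|c|c|}
\hline
&\text{generator}&\text{links}&\text{input ranks}&\text{output ranks}\\
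\hline
\text{cells}
&\gamma^X:XX\to XX&12',\ 21'&3,4&4,3\\
&\gamma^{OP}:PO\to OP&12',\ 21'&3,4&4,3\\
&\kappa^X:XX\to XX&11',\ 12',\ 21'&3,4&4,3\\
&\mu^X:XX\to X&11',\ 21'&3,4&4\\
&\delta^X:X\to XX&11',\ 12'&3&4,3\\
\hline
\text{turns}
&\eps^{OP}:PO\to I&12&2,4&\\
&\hat\eps:PO\to P&12,\ 11'&2,4&3\\
&\eta^{OP}:I\to OP&1'2'&&5,3\\
&\hat\eta:O\to OP&1'2',\ 11'&4&5,3\\
\hline
\text{units}
&\eta^X:I\to X&&&7\\
&\eps^X:X\to I&&0&\\
\hline
\text{doublers}
&d^P:P\to P&\underline{11'}&1&1\\
&\beta^P:P\to PP&\underline{11'},\ 12'&1&1,2\\
&d^O:O\to O&\underline{11'}&6&6\\
&\beta^O:OO\to O&\underline{11'},\ 21'&6,5&6\\
\hline
\end{array}
\]
The signature $\Sigma_\B$ consists of the 17 cells, turns and units. The
signature $\Sigma_\N$ also contains the four doublers. We call $\gamma^O$,
$\gamma^P$ and $\gamma^{OP}$ \emph{crossings}. The generators which do not appear
in~\cite{mimram} are, as strategies, the composites
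\begin{equation}
\label{eq:derived}
\begin{array}{l@{\qquad}l}
\kappa^X=(\delta^X\ox1);(1\ox\gamma^X);(\mu^X\ox1)&d^X=\delta^X;\mu^X\\
\hat\eps=(\delta^P\ox1);(1\ox\eps^{OP})&\beta^P=\delta^P;(d^P\ox1)\\
\hat\eta=(1\ox\eta^{OP});(\mu^O\ox1)&\beta^O=(d^O\ox1);\mu^O.
\end{array}
\end{equation}
Taking mirror images permutes the generators and replaces each rank $k$ by $7-k$.

\paragraph{Routes.}
A diagram $D$ on $\Sigma_K$ denotes a strategy $\intp D$. A \emph{path} of $D$
follows $P$-wires downwards, $O$-wires upwards, and links inside nodes. By
Lemma~\ref{lem:time}, applied to the layers of $D$, there is no cyclic path. A
\emph{route} is a maximal path, and its starting point is its \emph{origin}.
Every port of a generator other than a unit lies on a link, so each end of a
route is on the boundary or at a unit.

The links $12$ and $1'2'$ of the turns are called \emph{turning}, and the
underlined links are called \emph{doubling}. Links of either kind are
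\emph{special}. By the definition of composition, $\intp D(x,y)$ is the sum in
$K$ of the numbers $2^{k(p)}$, where $p$ ranges over the routes from $x$ to $y$
and $k(p)$ is the number of doubling links of $p$.

\section{Canonical forms}
\label{sec:can}

\begin{definition}
A wire is \emph{inverted} when it joins an output of a node to an input of
strictly smaller rank of another node. A diagram is \emph{canonical} when it has
no inverted wire.
\end{definition}

This notion is invariant under mirror image. We show in this section that every
strategy is denoted by exactly one canonical diagram.

\paragraph{Grids.}
Let $\sigma:a_1\cdots a_m\to b_1\cdots b_n$ be a strategy with coefficients $0$
and $1$. Each dependency determines a \emph{dot} in the plane, and possibly a
\emph{turning point}:
\[
\begin{array}{|l|c|c|}
\hline
\text{dependency}&\text{dot}&\text{turning point}\\
\hline
a_i\to b_j\ \text{ or }\ b_j\to a_i&(j,i)&\\
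a_i\to a_k\quad(i<k)&(-i,k)&(-i,i)\\
b_j\to b_k\quad(j<k)&(k,-j)&(j,-j)\\
\hline
\end{array}
\]
We draw horizontal \emph{rows}, named by their height, and vertical
\emph{columns}, named by their abscissa.
\begin{itemize}
\item Row $i$, for $1\le i\le m$, has the colour of $a_i$. It comes from the far
left and stops at its rightmost dot or turning point.
\item Column $j$, for $1\le j\le n$, has the colour of $b_j$. It starts at its
highest dot or turning point and goes all the way down.
\item For each turning point $(-i,i)$, a column $-i$ of colour $O$ goes from its
highest dot down to this point.
\item For each turning point $(j,-j)$, a row $-j$ of colour $P$ goes from this
point to its rightmost dot.
\end{itemize}
A row or column without dot or turning point is \emph{empty}. It is drawn as a
short wire at the boundary, closed by a unit.

After a clockwise rotation by $45$ degrees, this figure is a string diagram, the
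\emph{grid} of $\sigma$. Its nodes are the following.
\begin{itemize}
\item An intersection which is neither a dot nor a turning point is a crossing.
\item A dot is a $\kappa$ if its row continues to the right and its column comes
from above. It is a $\delta$ if only the first condition holds, and a $\mu$ if
only the second holds. Otherwise it is a \emph{bend} in a wire, and not a node.
\item The point $(-i,i)$ is $\hat\eps$ if row $i$ continues, and $\eps^{OP}$
otherwise. The point $(j,-j)$ is $\hat\eta$ if column $j$ comes from above, and
$\eta^{OP}$ otherwise.
\end{itemize}
We always describe positions in a grid before rotation.

\begin{example}
The strategy $PPO\to OPP$ with dependencies $a_1\to a_3,b_2,b_3$, $a_2\to b_2$
and $b_1\to a_3,b_3$ has the following grid, where turning points are white.
\begin{center}
\begin{tikzpicture}[scale=.65]
\draw (-2.5,3) node[left]{$a_3$} -- (1,3) -- (1,-2) node[below]{$b_1$};
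\draw (-2.5,2) node[left]{$a_2$} -- (2,2) -- (2,-2) node[below]{$b_2$};
\draw (-2.5,1) node[left]{$a_1$} -- (3,1) -- (3,-2) node[below]{$b_3$};
\draw (-1,3) -- (-1,1);
\draw (1,-1) -- (3,-1);
\foreach \x/\y in {-1/3,1/3,2/2,2/1,3/1,3/-1} \fill (\x,\y) circle (.12);
\foreach \x/\y in {-1/1,1/-1} \draw[fill=white] (\x,\y) circle (.14);
\end{tikzpicture}
\end{center}
Row $1$ carries $\hat\eps$, $\gamma^{OP}$, $\kappa^P$ and a bend. Row $-1$
carries $\hat\eta$, $\gamma^P$ and $\mu^P$.
\end{example}

\begin{lemma}
\label{lem:grid}
The grid of $\sigma$ is a canonical diagram denoting $\sigma$. Apart from its
empty rows and columns, it has exactly one route for each dot. A turning link can
only occur as the first link of a route.
\end{lemma}
\begin{proof}
At a dot, the row and the column have the same colour. The only missing generator
would thus be a crossing of an $O$-row with a $P$-column, at a point $(j,i)$ with
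$i,j>0$. Such a crossing requires dots $(j',i)$ and $(j,i')$ with $j'>j$ and
$i'>i$. These give the cycle $a_i<a_{i'}\to b_j<b_{j'}\to a_i$, which is
excluded.

A turn at $(-i,i)$ is the first node of its row, and a turn at $(j,-j)$ is the
last node of its column. Hence the ports of rank $2$ or $5$ are connected to the
boundary, as are the units. Among the other wires between nodes, those which
start along a row have rank $3$ at their upper end and at least $3$ at the other.
Those which start along a column have rank $4$ at both ends.

Finally, a route leaves its emitter along the row or column of this move. It may
turn at the turning point, then changes direction at a dot, and from there goes
straight to a receiver. Each dot is used in this way by exactly one route.
\end{proof}

We will use twice the following remark, in which $R$ is a row of a grid and
$j\ge1$.
\begin{itemize}
\item[$(*)$] Suppose that no row below $R$ is present at abscissa $j$, and that
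the wire of output $j+1$ does not come from a port of rank at least $5$. Then
column $j+1$ is nonempty and has no turning point. In particular no row starts on
it, so no row below $R$ is present at abscissa $j+1$.
\end{itemize}

\begin{lemma}
\label{lem:isgrid}
Every canonical diagram without doublers is the grid of the strategy which it
denotes.
\end{lemma}
\begin{proof}
The dots of a grid correspond to its dependencies, so it is enough to show that
the diagram is drawn from some set of dots as above. We use induction on the
number of nodes. An identity is drawn from the dots $(i,i)$.

Any other canonical diagram consists of a grid followed by one node $g$, whose
inputs, if it has any, are attached to the output $j$ or to the outputs $j$ and
$j+1$. We explain how to modify the grid. The renumbering of rows and columns is
left implicit.
\begin{enumerate}
\item If $g=\eta^X$, insert an empty column. If $g=\eps^X$, then output $j$ is
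connected directly to an input, since $g$ has rank $0$. Remove column $j$ and
make the row of this input empty.

\item Suppose that $g$ is a cell. The wire of output $j$ comes from the boundary
or from a port of rank $3$. Column $j$ therefore starts with a bend at the end of
a row $R$ and carries no node. In particular, no row below $R$ is present at
abscissa $j$.

If $g=\delta^X$, insert a column just to the right of column $j$, with a dot on
$R$. If $g$ has two inputs, then $(*)$ applies, and all the dots and nodes of
column $j+1$ lie above $R$. Remove column $j$ and extend $R$ to column $j+1$. Put
a dot at their intersection unless $g$ is a crossing. If $g$ has two outputs,
also insert a column just to the right, with a dot on $R$. In each case, $g$ is
the only node created.

\item Suppose that $g$ is $\eps^{OP}$ or $\hat\eps$. Output $j$ is then connected
directly to an input $a_i$, so row $i$ and column $j$ carry no node. As in the
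previous case, column $j+1$ is nonempty, and its dots and nodes lie above row
$i$. No column with abscissa in $[-i,j]$ rises above row $i$, since it would put
a node on this row.

The part of column $j+1$ above row $i$ can thus be slid to abscissa $-i$ without
creating or removing an intersection. End it with $g$ at $(-i,i)$, and keep
column $j$ only if $g=\hat\eps$.

\item If $g=\hat\eta$, then column $j$ is nonempty and has no turning point,
because the input of $g$ has rank $4$. Add the turning point $(j,-j)$, and insert
a $P$-column just to the right with a dot on row $-j$. If $g=\eta^{OP}$, first
insert a new $O$-column at the position of $g$, and then proceed in the same way.
The new row is below all the rows present between these two columns, so no other
node is created.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Binary expansions.}
A \emph{ladder} is a diagram with domain $P$, made of a possibly empty sequence
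of nodes $d^P$ and $\beta^P$, each attached to the first output of the preceding
one. The coefficients of its outputs are the numbers $2^s$, where $s$ ranges in
decreasing order over a finite nonempty set $S\subseteq\N$. Every such set comes
from exactly one ladder: it has $\max S$ nodes, and its $(s+1)$-th node is
$\beta^P$ precisely when $s\in S$.

Suppose that no inverted wire of a diagram $D$ touches a doubler. The input of a
$P$-doubler then comes from the boundary or from the first output of another
$P$-doubler. These nodes can therefore be moved to the top, and symmetrically the
$O$-doublers can be moved to the bottom. This gives
\begin{equation}
\label{eq:factor}
D=L;G;L',
\end{equation}
where $G$ has no doubler, $L$ puts a ladder on each $P$-input, and $L'$ puts the
mirror image of a ladder on each $O$-output.

\begin{property}
\label{prop:can}
Every strategy $\sigma$ of $\Games_K$ is denoted by exactly one canonical diagram
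on $\Sigma_K$. This diagram has one route from $x$ to $y$ for each nonzero binary
digit of $\sigma(x,y)$, and each route has at most one turning link. Its units
are attached directly to the moves which take part in no dependency.
\end{property}
\begin{proof}
For $K=\B$, this is the content of Lemmas~\ref{lem:grid} and~\ref{lem:isgrid}.
Suppose that $K=\N$. For an emitter $x$, let $S_x$ be the set of positions of the
nonzero binary digits occurring in the numbers $\sigma(x,y)$, or $\{0\}$ if all
these numbers vanish. Replace $x$ by consecutive moves $(x,s)$, for $s\in S_x$ in
decreasing order, and let $\tau((x,s),y)$ be the $s$-th digit of $\sigma(x,y)$.
Giving these moves dates close to the date of $x$ shows that $\tau$ is a
strategy. Attaching the ladders of the sets $S_x$ to the grid of $\tau$, we get a
diagram which denotes $\sigma$ and has the stated routes and units. It is
canonical, because no unit is attached to a nontrivial ladder.

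Conversely, a canonical diagram denoting $\sigma$ has the form~\eqref{eq:factor},
with ladders given by some sets $S'_x$. By Lemma~\ref{lem:isgrid}, $G$ is the
grid of a strategy $\tau'$ with coefficients $0$ and $1$, and
\[
\sigma(x,y)=\sum_{s\in S'_x}2^s\,\tau'((x,s),y).
\]
A wire between a doubler and a unit is inverted. Hence, unless $S'_x=\{0\}$,
every move $(x,s)$ has a dependency in $\tau'$. The uniqueness of binary
expansions now gives $S'_x=S_x$ and $\tau'=\tau$.
\end{proof}

\section{The rewriting system}
\label{sec:rules}

\begin{definition}
\label{def:rules}
A \emph{redex} is a diagram on $\Sigma_K$ of one of the following two kinds.
\begin{itemize}
\item A \emph{pair} consists of two nodes $u$ and $g$ joined by a single wire,
which is inverted. This wire joins either the last output of $u$ to the first
input of $g$, or the first output of $u$ to the last input of $g$.
\item A \emph{triangle} consists of a node $u$ with two outputs, a node $g$ with
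two inputs, and a cell or identity wire $v$. An inverted wire joins the first
output of $u$ to the first input of $g$. The second output of $u$ is the first
input of $v$, and the first output of $v$ is the second input of $g$.
\end{itemize}
In both cases the remaining ports form the boundary. The system $\mathcal S_K$
has one rule $l\To r$ for each redex $l$, where $r$ is the canonical diagram
denoting $\intp l$.
\end{definition}

The rules can be listed from the table of generators, their right-hand sides
being given by the construction of Section~\ref{sec:can}. On $\Sigma_\B$, there
are $46$ pairs and $54$ triangles whose inverted wire has colour $P$. The
doublers add $29$ such pairs. Taking mirror images into account,
$\mathcal S_\B$ has $200$ rules and $\mathcal S_\N$ has $258$.

\begin{example}
The triangle $\delta^P;\mu^P$ rewrites to $1$ in $\mathcal S_\B$ and to $d^P$ in
$\mathcal S_\N$. Here are some other rules, with the superscript $P$ omitted:
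\[
\begin{array}{r@{\ \To\ }l@{\qquad}r@{\ \To\ }l}
\mu;\delta&(1\ox\delta);(\kappa\ox1);(1\ox\mu)&
\delta;(\delta\ox1)&\delta;(1\ox\delta)\\
\delta;(1\ox d)&\beta;\gamma&
(1\ox\eta^{OP});(\eps^{OP}\ox1)&1.
\end{array}
\]
\end{example}

\begin{lemma}
\label{lem:local}
A diagram is irreducible for $\mathcal S_K$ if and only if it is canonical.
\end{lemma}
\begin{proof}
Every redex has an inverted wire, so canonical diagrams are irreducible.

For the converse, first consider any wire $w$ from the last output of a node $u$
to the first input of a node $g$. Write the diagram as a composite of layers with
one node each. The layers between $u$ and $g$ compose to $f\ox1\ox f'$, where the
middle factor is $w$. The diagram $f'$ uses no output of $u$, and $f$ produces no
input of $g$. By the exchange law, we can move $f'$ above $u$ and $f$ below $g$,
which makes $u$ and $g$ consecutive. The same holds for a wire from a first
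output to a last input.

Now let $D$ be a diagram which is not canonical and contains no pair. By the
above, each inverted wire joins a node with two outputs to a node with two
inputs, either by their first ports or by their second ports. Second outputs have
rank at most $3$ and second inputs have rank at least $4$, so only the first case
occurs. The table shows that neither node is then a doubler.
By~\eqref{eq:factor}, we may suppose that $D$ has no doubler.

Let $g$ be the node of the first layer which receives an inverted wire, and let
$u$ be the other end of this wire. By Lemma~\ref{lem:isgrid}, the preceding
layers form a grid, and $g$ is attached to its outputs $j$ and $j+1$. The node
$u$ is the lowest node of column $j$, so no row below the row $R$ of $u$ is
present at abscissa $j$. Since $u$ has two outputs, $R$ continues to abscissa
$j+1$.

The second input wire of $g$ is not inverted, so $(*)$ applies. Column $j+1$
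therefore meets $R$, in a cell or a bend $v$, and has no node below $v$. If $v$
is a cell, it can be made consecutive to $u$ as above. The region below $R$
between the two columns is empty, so $g$ can then be moved up to follow them. The
nodes $u$ and $g$ form a triangle with $v$.
\end{proof}

\section{Termination}
\label{sec:term}

The rules can increase both the number of nodes and the number of crossings. We
measure a diagram by its routes instead, and by a second family of paths which
ignores colours.

\paragraph{Seven quantities.}
Two distinct routes with the same origin have a \emph{fork}, which is the first
step at which they take different links. A link comes \emph{after} the fork when
it is taken at a strictly later step.

A \emph{meeting} of two routes $p$ and $q$, possibly equal, consists of a link of
$p$ and a link of $q$ which belong to the same node and start from different
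ports.

A \emph{walk} goes downwards along wires of either colour, and passes through
cells only. In a cell, it may go from the first input to any output, or from the
second input to the first output. Walks are always taken to be maximal. A step
from the first input to the first output is a \emph{deflection}. A walk can
follow any link of a cell, and it can also be deflected at a crossing.

To a diagram $D$ we associate $\nu(D)=(\nu_1,\dots,\nu_7)\in\N^7$, where:
\begin{itemize}
\item[$\nu_1$] is the number of routes;
\item[$\nu_2$] is the sum, over the routes, of their numbers of special links;
\item[$\nu_3$] is the sum, over the ordered pairs $(p,q)$ of distinct routes with
the same origin, of the number of doubling links of $p$ after the fork, plus the
number of triples made of a route, a turning link on it and a later doubling link
on it;
\item[$\nu_4$] is the sum, over the same pairs $(p,q)$, of the number of turning
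links of $p$ after the fork;
\item[$\nu_5$] is the sum, over all ordered pairs of routes $(p,q)$ and all their
meetings, of the number of special links of $p$ after the meeting;
\item[$\nu_6$] is the number of walks;
\item[$\nu_7$] is the sum, over the walks, of their numbers of deflections.
\end{itemize}
We order $\N^7$ lexicographically. The next lemma reduces comparisons in a
context to comparisons between the two sides of a rule.

\begin{lemma}
\label{lem:context}
Let $l$ and $r$ be parallel diagrams with $r$ canonical, and let $D=C[l]$ and
$D'=C[r]$. Let $\iota$ be an injection from the routes of $r$ to those of $l$,
such that a route and its image have the same ends on the boundary.
\begin{enumerate}
\item[(a)] We have $\nu_1(D')\le\nu_1(D)$, strictly unless $\iota$ is bijective.
\item[(b)] If $\iota$ is bijective and no route has more special links than its
image, then $\nu_2(D')\le\nu_2(D)$, strictly if some route has fewer.
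\item[(c)] Suppose that $\iota$ is bijective and preserves the numbers of turning
links and of doubling links. Let $k\in\{3,4,5\}$ be such that $\nu_k(r)=0$. If
$k=5$, suppose also that any two routes of $r$ have at most as many meetings as
their images. Then $\nu_k(D')\le\nu_k(D)$, strictly if $\nu_k(l)>0$.
\end{enumerate}
Statements (a) and (b) also hold for walks, deflections, $\nu_6$ and $\nu_7$.
\end{lemma}
\begin{proof}
A route of $D'$ decomposes uniquely into paths of the context and
\emph{passages} along routes of $r$. There may be several passages. Applying
$\iota$ to each of them gives an injection into the routes of $D$, which is
bijective when $\iota$ is. Moreover, every route of $l$ extends to a route of
$D$. This proves (a) and (b), and the argument for walks is the same.

For (c), observe that $\nu_k$ counts the pairs made of an \emph{event} on a route
(a fork, a turning link or a meeting) and a later special link of a given kind on
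this route. Each event of $D'$ located in the context gives an event of $D$,
followed by the same numbers of special links.

An event located in $r$ belongs to one passage or to a pair of passages. The
corresponding passages through $l$ carry at least as many events of the same
kind. For turning links and meetings, this is the hypothesis. For a fork, the two
passages have a common past and follow distinct routes from the same emitter of
$r$, since a unit of $r$ lies on only one route. Their images therefore also
fork.

It follows that $D$ has at least as many pairs as $D'$, if we leave aside those
whose event and special link lie in the same passage. There is no such pair in
$D'$, since $\nu_k(r)=0$. If $\nu_k(l)>0$ there is one in $D$: extend the routes
of $l$ concerned, using a common past in the case of a fork.
\end{proof}

\begin{property}
\label{prop:term}
For every rule $l\To r$ of $\mathcal S_K$ and every context $C$, we have
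$\nu(C[r])<\nu(C[l])$.
\end{property}
\begin{proof}
We write $u$ and $g$ for the upper and lower ends of the inverted wire of $l$,
and use Lemma~\ref{lem:context} throughout. The set of rules and the seven
quantities are invariant under mirror image.

\medskip\noindent\emph{1. Redexes containing a unit.}
If $u$ and $g$ are both units, then $r$ is empty and $\nu_1$ decreases. Otherwise
$l$ is a node $v$ with a unit attached to one port $\pi$, and the routes of $l$
are the links of $v$. By Property~\ref{prop:can}, $r$ has one route for each link
avoiding $\pi$, and one for each port which is linked only to $\pi$. This defines
$\iota$, and $\nu_1$ decreases unless $\iota$ is bijective.

If $\iota$ is bijective, the ports linked to $\pi$ have no other link. The links
of $v$ form a connected graph unless $v$ is a crossing. Hence either all of them
contain $\pi$, or $v$ is a crossing. In both cases $r$ consists of units and
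wires only. If $v$ is a turn or a doubler, $\nu_2$ decreases. If $v$ is a cell,
then $\nu_2,\dots,\nu_5$ do not increase, and $\iota$ is also an injection
between walks. As $l$ has a deflection and $r$ has none, $(\nu_6,\nu_7)$
decreases.

\medskip\noindent\emph{2. Matching the routes.}
From now on $l$ contains no unit. Each of its moves takes part in a dependency,
so $r$ contains no unit either.

Between two given moves, $r$ has at most as many routes as $l$. This is clear for
$K=\B$. For $K=\N$, a sum of $n$ powers of two has at most $n$ nonzero binary
digits, with equality only when the powers are distinct. Thus either $\nu_1$
decreases, or there is a bijection $\iota$ which preserves ends and numbers of
doubling links.

The parity of the number of turning links of a route is determined by its ends,
and this number is at most $1$ in $r$. Hence either $\nu_2$ decreases, or $\iota$
also preserves the numbers of turning links. We assume the latter in the rest of
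the proof, so that $\nu_1$ and $\nu_2$ are unchanged.

\medskip\noindent\emph{3. Redexes containing a turn or a doubler.}
Outputs of rank $4$ and inputs of rank $3$ belong to cells only. The inverted
wire therefore has rank at most $2$ at its lower end, or at least $5$ at its
upper end. Up to mirror image, it enters the $P$-input of
$g\in\{\eps^{OP},\hat\eps,d^P,\beta^P\}$.

If $g$ is a turn, then $l$ has no doubler. So $r$ is a grid, and
$\nu_3(r)=\nu_4(r)=0$ by Lemma~\ref{lem:grid}. If $g$ is a doubler, each route of
$l$ has at most one doubling link: indeed, if $u$ is a doubler too, the inverted
wire leaves the second output of $\beta^P$. The ladders of $r$ then have at most
one node each, and $\nu_3(r)=0$. We distinguish three cases according to $u$.
\begin{enumerate}
\item[(i)] The node $u$ is $\eta^{OP}$ or $\hat\eta$. By step 2, no route of $l$
has two turning links, so $g$ is a doubler. Its doubling link follows the turning
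link of $u$, and $\nu_3$ decreases.

\item[(ii)] The node $u$ is $\kappa^P$, $\delta^P$, $\beta^P$ or $\hat\eps$. The
first input of $u$ carries two links and is linked to every output of $u$. The
special link of $g$ therefore follows a fork. If $g$ is a doubler, $\nu_3$
decreases. If $g$ is a turn, $\nu_3$ does not increase and $\nu_4$ decreases.

\item[(iii)] The node $u$ is $\gamma^P$, $\gamma^{OP}$ or $\mu^P$. Now $l$ has
only one special link. In $r$, a special link is then always the first link of
its route, so $\nu_3(r)=\nu_4(r)=\nu_5(r)=0$. The diagram $l$ has exactly two
emitters, and any two routes with different origins meet in $u$. In particular
$\nu_5(l)>0$. It remains to check that two routes of $r$ meet at most once, and
never if they have the same origin.

If $g=\hat\eps$, this can be read on the four rules concerned:
\begin{align*}
(\gamma^P\ox1);(1\ox\hat\eps)
 &\To(1\ox\gamma^{OP});(\hat\eps\ox1);\gamma^P\\
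(\gamma^{OP}\ox1);(1\ox\hat\eps)
 &\To(1\ox\gamma^O);(\hat\eps\ox1);\gamma^{OP}\\
(\gamma^P\ox1);(1\ox\gamma^{OP});(\hat\eps\ox1)
 &\To(1\ox\hat\eps);\gamma^P\\
(\mu^P\ox1);\hat\eps
 &\To(1\ox1\ox\delta^O);(1\ox\hat\eps\ox1);\\
 &\qquad\quad(1\ox\gamma^{OP});(\hat\eps\ox1);\mu^P.
\end{align*}
The right-hand sides for $g=\eps^{OP}$ are obtained from these by erasing the
routes which use a link $11'$ of $\hat\eps$. This creates no meeting.

If $g$ is a doubler, $r$ consists of one or two copies of $g$ followed by a grid
without turns. In such a grid each route follows one row and one column, and two
routes meet at most once. Two distinct routes with the same origin leave the two
outputs of a copy of $\beta^P$. They use distinct rows and distinct columns, in
the same order, and do not meet.

Thus $\nu_3$ and $\nu_4$ do not increase, and $\nu_5$ decreases.
\end{enumerate}

\noindent\emph{4. Redexes made of cells.}
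Here $r$ is a grid without turns, and neither side has a special link. So $\nu_3$
and $\nu_4$ do not increase.

Consider two routes, one between input $i$ and output $j$, the other between
input $i'$ and output $j'$. In $r$, they can only meet where the row of one
intersects the column of the other. This happens at most once, and only if their
origins differ and $(i-i')(j-j')\le0$. Under these conditions, their images have
a common node in $l$, by planarity. If they have the same colour, they enter the
first such node by different ports. If their colours differ, they enter any
common node by different ports. So they meet in $l$, and $\nu_5$ does not
increase.

We turn to walks. The grid $r$ has one walk from input $i$ to output $j$ if row
$i$ intersects column $j$, and none otherwise. Suppose that they intersect. There
are dots $(j',i)$ and $(j,i')$ with $j'\ge j$ and $i'\ge i$. So $l$ has a route
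$p$ between input $i$ and output $j'$, and a route $q$ between input $i'$ and
output $j$. If $j'=j$ or $i'=i$, one of them is a walk from $i$ to $j$. Otherwise
$p$ starts to the left of $q$ and finishes to its right. At their highest common
node, $p$ uses the first input, so a walk can follow $p$ down to this node and
then follow $q$. The walks of $r$ thus inject into those of $l$.

A triangle has two walks from its first input to its first output, one along the
inverted wire and one through $v$. In this case $\nu_6$ decreases.

It remains to treat the pairs for which the injection between walks is a
bijection. The inverted wire joins a first output to a first input, so $u$ has
only one output or $g$ has only one input. Up to mirror image, $u$ is a $\mu$,
attached to the first input of $g$. The walks of $l$ without deflection are:
\begin{itemize}
\item the walk from input $3$ to output $1$, if $g$ has two inputs;
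\item the walk from input $2$ to output $2$, if $g$ has two outputs.
\end{itemize}
In both cases the corresponding dot of $r$ is the last of its row and the highest
of its column. It is a bend, so the corresponding walk of $r$ has no deflection.
Every other walk of $l$ has a deflection, whereas a walk of $r$ has at most one.
Finally, the walk of $l$ from input $1$ to output $1$ has two deflections. Hence
$\nu_7$ decreases.
\end{proof}

\section{Convergent presentations}
\label{sec:main}

\begin{theorem}
\label{thm:games}
For $K=\B$ and for $K=\N$, the pair $(\Sigma_K,\mathcal S_K)$ is a finite
convergent presentation of $\Games_K$. In particular, $\Games$ has a convergent
presentation with $17$ generators and $200$ rules.
\end{theorem}
\begin{proof}
By Property~\ref{prop:term}, every sequence of rewriting steps from a diagram $D$
is finite. By Lemma~\ref{lem:local}, a maximal one ends with a canonical diagram.
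The rules preserve the denoted strategy, so by Property~\ref{prop:can} this
diagram depends only on $\intp D$. The system is therefore confluent, and two
diagrams are congruent exactly when they denote the same strategy. Every strategy
is denoted by a diagram, again by Property~\ref{prop:can}. Hence $\intp{-}$
induces an isomorphism of strict monoidal categories.
\end{proof}

\begin{theorem}
\label{thm:bialg}
The category $\MRel$ has a convergent presentation with the eight generators
$\mu,\eta,\delta,\eps,\gamma,\kappa,d,\beta$ and $88$ rules. The category $\Rel$
has one with the first six of these generators and $67$ rules.
\end{theorem}
\begin{proof}
Keep only the generators all of whose ports have colour $P$, and the redexes
built from them. There are $22$ pairs and $45$ triangles, and $21$ further pairs
when $K=\N$. The canonical diagram of a strategy between powers of $P$ uses only
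these generators. The diagrams built from them are thus closed under rewriting,
and the proof of Theorem~\ref{thm:games} applies to them unchanged.
\end{proof}

The theories $\mathfrak G$, $\mathfrak B$ and $\mathfrak R$ present $\Games$,
$\MRel$ and $\Rel$ respectively~\cite{mimram}. The corresponding systems above
are therefore finite completions of these theories, extended by the relevant
definitions~\eqref{eq:derived}. An equation is provable in one of them exactly
when its two sides rewrite to the same normal form.

\section{Conclusion}

Strategies for first-order causality and bicommutative bialgebras both admit
finite convergent presentations. In both cases the normal forms are recognized by
inspecting one wire at a time, and one order proves termination, with or without
multiplicities.

We have not decided whether the derived generators can be avoided, that is,
whether finite convergent systems exist on exactly the thirteen generators of
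$\mathfrak G$ or the five generators of $\mathfrak B$. Expanding the
definitions~\eqref{eq:derived} in our rules does not give such a system for
$\Games$. For instance, the rule
$(\delta^P\ox1);(1\ox\hat\eps)\To\hat\eps;\delta^P$ then undoes the rule for
coassociativity. Another natural question concerns matrices over $\mathbb Z$,
which correspond to bicommutative Hopf algebras. Our count of routes relies on
the absence of cancellation, and does not apply to them as it stands.

\end{document}
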